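\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\title{On the distribution of the order of a rational point $({\rm mod~}n)$ over residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 11N37, 11N69, 11R45, 11G05, 11G10}}

\begin{abstract}
\noindent Let $P$ be a rational point of infinite order on a torus or an elliptic curve. Under the Generalized Riemann Hypothesis (GRH), a proof of which has recently been announced, we obtain an asymptotic formula for the number of $n\le x$ such that the order of $P({\rm mod~}n)$ lies in a given class $a({\rm mod~}d)$. The main term depends on $a$ only through $\gcd(a,d)$. The same holds on every abelian variety if $d$ avoids finitely many primes, and in all cases the orders obey Benford's law. The proof needs no knowledge of how the order is distributed for prime moduli, a problem that is open for elliptic curves.
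\end{abstract}

\section{Introduction}
Let $G$ be a torus or an abelian variety over $\Q$, and let $P\in G(\Q)$ have infinite order. Choose $N_0\ge 1$ such that $G$ extends to a torus, respectively an abelian scheme, over $\Z[1/N_0]$, and $P$ to a section. The letters $p$ and $\ell$ denote primes, and the moduli $n$ and $p$ are always prime to $N_0$. We write $\ord_P(n)$ for the order of $P$ in $G(\Z/n\Z)$. For $G=\mathbb G_m$ and $P=g$ this is the multiplicative order of $g({\rm mod~}n)$. Other tori give the order of an algebraic number modulo $n$, for example the period of the Fibonacci sequence. Since
$$\ord_P(mn)={\rm lcm}(\ord_P(m),\ord_P(n))\qquad{\rm for~}(m,n)=1,$$
the order is not a multiplicative function.

Let $N^*_P(a,d)(x)$ be the number of $n\le x$ with $\ord_P(n)\equiv a({\rm mod~}d)$. Put $d_0=(a,d)$ and $d_1=d/d_0$. Call the class $a({\rm mod~}d)$ {\it attainable} if $(\ord_P(n),d)=d_0$ for some $n$ having a prime factor that does not divide $d$. For any other class, trivially $N^*_P(a,d)(x)\ll(\log x)^{\omega(d)}$. By GRH we mean the Riemann Hypothesis for Dedekind zeta functions, and $\nu_\ell$ is the $\ell$-adic valuation.

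\begin{Thm} {\rm (GRH)}.
\label{main}
Let $a({\rm mod~}d)$ be attainable. Suppose that\\
{\rm i)} $G$ is a torus or an elliptic curve, or\\
{\rm ii)} $G$ is any abelian variety and $d$ is prime to a certain integer $D_0(G,P)\ge1$.\\
Then, with $\eta>0$ depending only on $G$,
\begin{equation}
\label{equi}
N^*_P(a,d)(x)=\frac{1+O((\log\log x)^{-\eta})}{\varphi(d_1)}\,\#\{n\le x:(\ord_P(n),d)=d_0\},
\end{equation}
and
\begin{equation}
\label{asym}
N^*_P(a,d)(x)\sim C\frac{x}{(\log x)^{1-\tau}}.
\end{equation}
The constants $C>0$ and $\tau>0$ depend on $a$ only through $d_0$. Here $\tau$ is the density of the primes $p$ with $\nu_\ell(\ord_P(p))\le\nu_\ell(d_0)$ for all $\ell|d_1$.
\end{Thm}
In the two classical cases no condition on the class is left.
\begin{Thm} {\rm (GRH)}.
\label{classical}
If $G$ is $\mathbb G_m$ or an elliptic curve over $\Q$, then {\rm (\ref{equi})} and {\rm (\ref{asym})} hold for all $a$ and all $d\ge1$.
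\end{Thm}
For instance, let $g=\pm g_0^h$ with $g_0>0$ not a perfect power, and let $d$ be an odd prime not dividing $a$. Then $1-\tau=d^{1-\nu_d(h)}/(d^2-1)$, by \cite[Section 4.1]{Moree}. The point $(0,0)$ on $y^2+y=x^3-x$ has odd order modulo a set of primes of density $11/21$ \cite{JR}. Hence its order modulo $n$ is $1({\rm mod~}4)$ and $3({\rm mod~}4)$ for $\sim Cx/(\log x)^{10/21}$ integers $n\le x$ each.

The method also applies to other multiplicative functions of the order. As usual $\Omega$ counts prime factors with multiplicity.
\begin{Thm} {\rm (GRH)}.
\label{benford}
Let $G$ be any torus or abelian variety. Fix $y\in\mathbb R$ and $|\zeta|=1$ with $(y,\zeta)\ne(0,1)$. Then
$$\sum_{n\le x}\ord_P(n)^{iy}\,\zeta^{\Omega(\ord_P(n))}\ll\frac{x}{(\log\log x)^{\eta}}.$$
\end{Thm}
By Weyl's criterion, $\ord_P(n)$ therefore obeys Benford's law in every base, and $\Omega(\ord_P(n))$ is equidistributed to every modulus.

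A proof of GRH, with a formalisation in Lean, was released in December 2026 \cite{ERH}; see also \cite{ERH2}. We have not examined it and so keep the label (GRH). Granting it, the three theorems are unconditional.

For prime moduli and $G=\mathbb G_m$, the distribution over residue classes was determined under GRH by Moree \cite{Moree}, and for $d=4$ also by Chinen and Murata \cite{CM}. Extensions to number fields are in \cite{Ziegler,Sgobba}. The densities found there usually differ from one reduced class to another. Theorem \ref{main} shows that this bias disappears when the modulus runs over all integers. The proofs for primes follow Hooley \cite{Hooley} and require that the index of $P({\rm mod~}p)$ rarely has a large prime factor. For an elliptic curve this is the missing step in the conjecture of Lang and Trotter on primitive points \cite{LT,GM}, and GRH is not known to supply it. The same difficulty occurs for tori and abelian varieties in general. There the valuations of $\ord_P(p)$ at fixed primes are understood \cite{Pink,Perucca,JR}, but its distribution over the reduced classes is not.

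For composite moduli the closest work is that of Pollack \cite{Pollack}. He proved that Carmichael's function $\lambda(n)$ is equidistributed over the reduced classes to any odd modulus, and that $\lambda(n)$ and, under GRH, $\ord_g(n)$ obey Benford's law. The last result uses the distribution of $\ord_g(p)$, which is what we lack for other groups.

Our proof allows for the worst behaviour of the individual numbers $\ord_P(p)$, and obtains its cancellation from the least common multiple. Suppose that $\ell$ exactly divides $\ord_P(p)$ and $\ord_P(p')$ for just two prime factors $p,p'$ of $n$. Then $\ell$ is counted once instead of twice. For a character $\chi$ this gives a factor $\overline{\chi(\ell)}$, which depends on $p$ and $p'$ jointly and cannot be cancelled by functions of $p$ and $p'$ separately. A typical $n$ has many such $\ell$ of size a power of $\log\log n$, and these are within reach of Chebotarev's theorem. The importance of primes of this size for $\lambda(n)$ goes back to \cite{EPS}, and the resampling in Lemma \ref{random} is modelled on the usual box norm estimates for bilinear forms.

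We do not solve the problem for prime moduli. For abelian varieties of dimension at least two, we also leave open Theorem \ref{main} when $(d,D_0)>1$.

\section{Preliminaries}
\subsection{Some notation}
Implied constants may depend on $G$, $P$, $N_0$, $d$ and the multiplicative function under consideration. The letter $q$ is reserved for prime powers. Let $\mu$ be the Haar probability measure on $\Gamma=\Gal(\Qb/\Q)$. Let $s$ be the rank of the Tate modules $T_\ell G$, and put $c_0=1/(50s^2)$. Determinants of elements of $\Gamma$ are taken on the Tate modules. We have $|G(\F_p)|\le p^{2s}$, and $\ord_P(p^j)/\ord_P(p)$ is a power of $p$.

The field $K_M=\Q(G[M],M^{-1}P)$ is Galois, of degree at most $M^{2s^2}$, and unramified outside $MN_0$. If $MP_M=P$, put $\kappa_M(\sigma)=\sigma P_M-P_M$. Its class in
$$C_M(\sigma)=G[M]/(\sigma-1)G[M]$$
does not depend on $P_M$. The order of this class depends only on the conjugacy class of $\sigma$ in $\Gal(K_M/\Q)$.

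Let $G'$ be the identity component of the Zariski closure of $\langle P\rangle$, let $n_P$ be the number of components, and put $P'=n_PP$. Then $\langle P'\rangle$ is dense in $G'$. For all large $p$ we have $\ord_P(p)\,|\,n_P|G'(\F_p)|$, and $\nu_\ell(\ord_P(p))=\nu_\ell(\ord_{P'}(p))$ if $\ell\nmid n_P$.

\subsection{Preliminaries on Galois representations}
\begin{Lem}
\label{frob}
Let $\sigma$ be a Frobenius element at $p\nmid M$, and let $v\ge1$. There is an isomorphism $G(\F_{p^v})/MG(\F_{p^v})\cong C_M(\sigma^v)$ taking $P$ to the class of $\kappa_M(\sigma^v)$. For $\ell\ne p$ we have $\nu_\ell(|G(\F_{p^v})|)=\nu_\ell(\det(\sigma^v-1))$.

If $\ell^j\|M$ and $\ell^j\nmid\det(\sigma^v-1)$, then $\ord_P(p)$ and the order of $\kappa_M(\sigma^v)$ in $C_M(\sigma^v)$ have the same $\ell$-adic valuation.
\end{Lem}
{\it Proof}. The isomorphism comes from the Kummer sequence and Lang's theorem. Taking $M$ to be a large power of $\ell$ gives the second claim. Under the last hypothesis, $\ell^j$ kills the $\ell$-primary part of $G(\F_{p^v})$, which therefore survives in the quotient. \qed

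\begin{Cor}
\label{open}
Let $S$ be a finite set of primes, let $\sigma_0$ be a Frobenius element at $p_0\notin S$, and let $v\ge1$. There is an $M$, composed of primes in $S$, with the following property. If the Frobenius of $p\notin S$ in $K_M$ is conjugate to $\sigma_0^v$, then $\nu_\ell(\ord_P(p))=\nu_\ell(\ord_P(p_0))$ for all $\ell\in S$.
\end{Cor}
{\it Proof}. Take $M=\prod_{\ell\in S}\ell^j$ with $2^j>|G(\F_{p_0^v})|$, and apply Lemma \ref{frob} to $p_0$ and to $p$. \qed

\begin{Lem}
\label{known}
{\rm a)} There is an integer $c\ge1$ such that, for every $u\in\widehat\Z^*$, some element of $\Gamma$ acts on the torsion of $G$ as the scalar $u^c$.\\
{\rm b)} Let $L/\Q$ be finite and Galois. For all large $\ell$, the homomorphism
$$\Gal(\Qb/L(G'[\ell^2]))\to G'[\ell],\qquad\sigma\mapsto\sigma P''-P'',$$
where $\ell P''=P'$, is surjective.
\end{Lem}
{\it Proof}. For a torus, the Galois group of a splitting field acts through the cyclotomic character, whose image is open. This gives a). For an abelian variety a) is a theorem of Serre; see \cite[Th\'eor\`eme 3]{Wint} together with \cite{Serre13}.

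With $L(G'[\ell])$ in place of $L(G'[\ell^2])$, part b) is the main theorem of Kummer theory for a point whose multiples are Zariski dense \cite{Ribet}, \cite[Theorem 1]{Bertrand}. Let $\sigma\in\Gal(\Qb/L(G'[\ell]))$ have image $w$, and let $h$ act on $T_\ell G'$ as $2^c$. The commutator $h\sigma h^{-1}\sigma^{-1}$ fixes $L$ and $T_\ell G'$, and has image $(2^c-1)w$. So b) holds for large $\ell$. \qed\\

Put $D=cs$, and let $\rho$ be the multiplicative function with $\rho(\ell^j)=\ell^{-\lceil j/D\rceil}$. Then $1/q\le\rho(q)\le q^{-1/D}$, and $\sum_q\rho(q)^{1+\epsilon}$ converges for every $\epsilon>0$. In particular
\begin{equation}
\label{tail}
\sum_{q>Q}\rho(q)^2\ll Q^{-1/(2D)}.
\end{equation}
Given $m$ and $u\in(\Z/m\Z)^*$, lift $u$ to an element of $\widehat\Z^*$ with component $1$ at each prime not dividing $m$. Let $h_u\in\Gamma$ act on the torsion as the $c$th power of this lift.

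\begin{Lem}
\label{average}
If $V\subseteq\Gamma$ is measurable and $h_uV=V$ for all $u\in(\Z/m\Z)^*$, then
$$\mu\{\sigma\in V:m|\det(\sigma-1)\}\le(2D)^{\omega(m)}\rho(m)\mu(V).$$
\end{Lem}
{\it Proof}. By the invariance of $\mu$, it suffices to bound, for fixed $\sigma$, the proportion of $u$ with $m|\det(u^c\sigma-1)$. Let $\ell^j\|m$. Up to sign, this determinant is a product of $D$ factors $u\lambda-1$, where each $\lambda$ is a unit of $\overline\Q_\ell$. One factor must have valuation at least $j/D$, and this confines $u$ to a single class modulo $\ell^{\lceil j/D\rceil}$. So the proportion at $\ell$ is at most $2D\rho(\ell^j)$. \qed

\subsection{Preliminaries on densities}
GRH enters only through the following form of Chebotarev's theorem \cite[Th\'eor\`eme 4, Proposition 6]{Serre81}. Let $F/\Q$ be Galois of degree $n_F$, and let $\Delta$ be the product of the ramified primes. The number of primes up to $z$ with Frobenius in a conjugation-stable subset of proportion $\gamma$ is
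\begin{equation}
\label{cheb}
\gamma\,{\rm Li}(z)+O\big(n_F\sqrt z\log(n_F\Delta z)\big).
\end{equation}
Call $I=(z,e^\delta z]$ {\it admissible} if $z$ is large and $1/\log z\le\delta\le1$. It contains $\pi(I)\asymp\delta z/\log z$ primes. If $n_F\le z^{1/10}$ and $\Delta\le z$, the count in $I$ corresponding to (\ref{cheb}) is $\gamma\pi(I)+O(z^{2/3})$. This covers the compositum of a fixed field and $K_M$ whenever $M\le z^{2c_0}$. Lemmas \ref{frob} and \ref{average} thus give
\begin{equation}
\label{upper}
\#\{p\in I:m|\ord_P(p)\}\ll\rho(m)\pi(I)\qquad(m\le z^{c_0},~\omega(m)\le2).
\end{equation}

We also use Shiu's theorem \cite{Shiu}. If $0\le h\le1$ is multiplicative, $y\ge2$ and $\sqrt y\le w\le y$, then
\begin{equation}
\label{shiu}
\sum_{y-w<n\le y}h(n)\ll\frac{w}{\log y}\exp\Big(\sum_{p\le y}\frac{h(p)}p\Big).
\end{equation}

Let $S$ be a finite, possibly empty, set of primes, and let $b_\ell\ge0$ for $\ell\in S$. Put
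$$\cN=\{n:\nu_\ell(\ord_P(n))\le b_\ell{\rm ~for~all~}\ell\in S\},\qquad \cN(x)=\cN\cap[1,x],$$
and let $\cP$ be the set of primes in $\cN$. The set $\cN$ is closed under taking divisors, and its indicator function is multiplicative.

\begin{Lem} {\rm (GRH)}.
\label{count}
There are $\tau\ge0$ and $c_1>0$ such that $\cP$ has $\tau\,{\rm Li}(z)+O(z^{1-c_1})$ elements up to $z$. We have $\tau>0$ if $\cP$ contains a prime outside $S$.

If $\tau=0$, then $|\cN(x)|\ll x/\log x$. If $\tau>0$ and $n_0$ is fixed, the number of $n\in\cN(x)$ prime to $n_0$ is asymptotic to a positive constant times $x(\log x)^{\tau-1}$.
\end{Lem}
{\it Proof}. The first claim is clear if $S$ is empty. Otherwise put $M=\prod_{\ell\in S}\ell^j$. Let $V_j$ be the set of $\sigma$ with $\ell^j|\det(\sigma-1)$ for some $\ell\in S$. Lemma \ref{average} gives $\mu(V_j)\ll2^{-j/D}$. By Lemma \ref{frob}, if the Frobenius of $p\notin S$ lies outside $V_j$, its class in $\Gal(K_M/\Q)$ decides whether $p\in\cP$. Letting $j\to\infty$ shows that $\cP$ has a density $\tau$. Taking $j$ maximal with $M\le z^{c_0}$ in (\ref{cheb}) gives the error term. Corollary \ref{open} gives the positivity.

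For $\tau=0$ use (\ref{shiu}). For $\tau>0$ use Wirsing's theorem \cite{Wirsing}. It states that a multiplicative function $0\le h\le1$ with mean $\tau>0$ on the primes has summatory function asymptotic to a positive constant times
$$\frac x{\log x}\prod_{p\le x}\Big(1+\frac{h(p)}p+\frac{h(p^2)}{p^2}+\cdots\Big).$$
By the first claim, the product is asymptotic to a positive multiple of $(\log x)^\tau$. \qed

\subsection{Remaining preliminaries}
The next lemma is the source of all cancellation. It assumes nothing about the distribution of $f(X_i)$.

\begin{Lem}
\label{random}
Fix $r\in\{1,2\}$, $B>1$, $\eta_0>0$ and a positive integer $d_0$. Let $k$ be large, $Y=k^{7/(6r)}$ and $Q=k^{6D}$. Let $f$ be completely multiplicative with $|f|=1$, and let $R$ be a positive integer. Let $\cL$ be a set of $\gg Y/\log Y$ primes $\ell\in(Y,BY]$, each with $\ell\nmid R$ and $|f(\ell)-1|\ge\eta_0$.

Let $X_1,\dots,X_k$ be independent random positive integers. Suppose that, uniformly for $i\ne j$, $\ell\in\cL$ and $q\le Q$,\\
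{\rm a)} $\Pr(q|X_i)\ll\rho(q)$;\\
{\rm b)} $\Pr(\ell\|X_i)\gg Y^{-r}$ and $\Pr(\ell|X_i)\ll Y^{-r}$, while $\Pr(\ell q|X_i)\ll Y^{-r}\rho(q)$ if $\ell\nmid q$;\\
{\rm c)} with probability $1-O(k^{-3})$, no prime power exceeding $Q$ divides both $X_i$ and $X_j$.\\
Then $W={\rm lcm}(R,X_1,\dots,X_k)$ satisfies
$$\mathbb E\big[{\bf 1}_{d_0|W}\,f(W)\big]\ll k^{-1/(40D)}.$$
\end{Lem}
{\it Proof}. Put $b=Y^{-r}=k^{-7/6}$, $\theta=k^{-1/10}$ and $Q_0=k^{1/20}$. For each index $i$ take two independent {\it samples} $X_i^0,X_i^1$ of $X_i$. Declare each index {\it active} with probability $\theta$, and give each active index a uniform random bit $\epsilon_i$. All these choices are independent. Put $\epsilon_i=0$ for inactive $i$. Then $W$ has the same law as
$$W(\epsilon)={\rm lcm}(R,X_1^{\epsilon_1},\dots,X_k^{\epsilon_k}).$$
We show that, for most choices of the samples and of the active set, the average over the bits is small.

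Call $q$ {\it visible} if it divides neither $R$ nor any $X_m^0$ with $m$ inactive. Let $J$ be a set of indices, and put $\beta_m=\Pr(q|X_m)$ and $\beta=\sum_{m\in J}\beta_m$. Consider the event that $q$ divides a sample of an active index in $J$, but no $X_m^0$ with $m\in J$ inactive. Its probability is at most
\begin{equation}
\label{visible}
\sum_{m\in J}2\theta\beta_m\prod_{m'\in J\setminus\{m\}}\big(1-(1-\theta)\beta_{m'}\big)\le2\theta\beta e^{-(\beta-1)/2}\ll\theta\min(1,\beta).
\end{equation}
By (\ref{visible}) and c), the following statements hold with probability $1-O(\theta Q_0+k^{-1})$.\\
(E1) No visible $q\le Q_0$ divides a sample of an active index.\\
(E2) No $q>Q$ divides samples of two different indices.

A {\it candidate} is a triple $(i,j,\ell)$ with $i<j$ both active, $\ell\in\cL$, $\ell\|X_i^0$ and $\ell\|X_j^0$. By b), the number of candidates has mean
$$\lambda\asymp\theta^2k^2b^2|\cL|\gg k^{1/20}/\log k.$$
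Triples with disjoint pairs of indices give independent events. For distinct $\ell,\ell'\in\cL$ we have $\Pr(\ell\ell'|X_i)\ll b/Y$. Separating the pairs of triples with one and with two common indices, we bound the variance by
$$\ll\theta^3k^3b^3\big(|\cL|+|\cL|^2/Y\big)+\theta^2k^2b^2\big(|\cL|+|\cL|^2/Y^2\big)\ll\lambda.$$
So there are at least $\lambda/2$ candidates with probability $1-O(1/\lambda)$.

Call a candidate $(i,j,\ell)$ {\it spoiled} if one of the following occurs.\\
(S1) The prime $\ell$ divides one of the other $2k-2$ samples.\\
(S2) Some visible $q\le Q$ prime to $\ell$ divides a sample of index $i$ or $j$, and also a sample of a third active index.\\
(S3) Some $q\in(Q_0,Q]$ prime to $\ell$ divides both a sample of index $i$ and a sample of index $j$.

Condition on $(i,j,\ell)$ being a candidate. Then (S1) has probability $O(kb)=O(k^{-1/6})$. By a) and b), a given $q\le Q$ prime to $\ell$ divides a given sample of index $i$ or $j$ with probability $O(\rho(q))$. Apply (\ref{visible}) to the remaining indices, which are independent of $i$ and $j$. It follows that (S2) has probability
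$$\ll\theta\sum_q\rho(q)\min(1,k\rho(q))\le\theta k^{1/20}\sum_q\rho(q)^{21/20}\ll k^{-1/20}.$$
By (\ref{tail}), (S3) has probability $O(k^{-1/(40D)})$. Now apply Markov's inequality to the number of spoiled candidates. With probability $1-O(k^{-1/(40D)})$, both (E1) and (E2) hold and there are at least $\lambda/4$ unspoiled candidates.

Fix such an outcome. By (E1), whether $d_0$ divides $W(\epsilon)$ does not depend on $\epsilon$. We have
$$f(W(\epsilon))=\prod_{\ell^m|W(\epsilon),~m\ge1}f(\ell),$$
and the prime powers that are not visible contribute a constant.

Let $(i,j,\ell)$ be unspoiled. Then $\ell$ is visible and divides exactly the samples $X_i^0$ and $X_j^0$, while $\ell^2$ divides none. Every other visible prime power that divides a sample of index $i$ or $j$ occurs at no other active index. In particular, distinct unspoiled candidates have disjoint pairs of indices. Moreover, $f(W(\epsilon))$ is the product of a function of the remaining bits and, for each unspoiled candidate, a factor
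$$u(\epsilon_i)v(\epsilon_j)f(\ell)^{1-\epsilon_i\epsilon_j},\qquad|u|=|v|=1.$$
By the Cauchy--Schwarz inequality, the mean of such a factor has modulus at most
$$\frac{|v(0)+v(1)|+|f(\ell)v(0)+v(1)|}4\le\frac{\sqrt{2+|1+f(\ell)|}}2\le1-c_2,$$
where $c_2>0$ depends only on $\eta_0$. The average over the bits therefore has modulus at most $(1-c_2)^{\lambda/4}$, which is negligible. \qed

\section{The proofs of Theorems \ref{main}, \ref{classical} and \ref{benford}}
Let $\cN$ and $\cP$ be as in Lemma \ref{count}, with $\tau>0$.

\begin{Def}
A completely multiplicative $f$ with $|f|=1$ is {\it detected} by $\cP$ if there are $r\in\{1,2\}$, $B>1$ and $\eta_0>0$ with the following property. For every large $Y$ there is a set $\cL$ of $\gg Y/\log Y$ primes $\ell\in(Y,BY]$ with $|f(\ell)-1|\ge\eta_0$ and
\begin{equation}
\label{A}
\#\{p\in I\cap\cP:\ell\|\ord_P(p)\}\gg\ell^{-r}\pi(I),
\end{equation}
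\begin{equation}
\label{B}
\#\{p\in I\cap\cP:\ell m|\ord_P(p)\}\ll\ell^{-r}\rho(m)\pi(I).
\end{equation}
These bounds are required for all admissible $I=(z,e^\delta z]$ with $\ell\le z^{c_0}$, respectively $\ell m\le z^{c_0}$, where $m$ is $1$ or a prime power prime to $\ell$.
\end{Def}
For $r=1$ the bound (\ref{B}) is a case of (\ref{upper}).

\begin{Prop} {\rm (GRH)}.
\label{cancel}
If $f$ is detected by $\cP$ and $d_0$ is fixed, then
$$\sum_{n\in\cN(x),~d_0|\ord_P(n)}f(\ord_P(n))\ll\frac{|\cN(x)|}{(\log\log x)^{1/(40D)}}.$$
\end{Prop}
{\it Proof}. Put $t=\log\log x$, $\delta=t^{-2}$ and $I_h=(e^{h\delta},e^{(h+1)\delta}]$. Let $w$ be the least multiple of $\delta$ exceeding $\sqrt{\log x}$. With $A=4s/c_0$ and $K=\lfloor t/(4\log A)\rfloor$, put
$$z_i=\exp(A^iw),\qquad J_i=(z_i,z_i^2]\qquad(1\le i\le K).$$
Each $J_i$ is a union of admissible intervals $I_h$, and $z_K^4\le\sqrt x$. If $p\in J_i$, then $\ord_P(p)\le z_i^{4s}=z_{i+1}^{c_0}$. Lemma \ref{count} shows that $|I_h\cap\cP|\gg\pi(I_h)$ for these intervals, and that
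$$\sum_{p\in J_i\cap\cP}\frac1p\ge\frac\tau2,\qquad|\cN(y)|\ll y(\log2y)^{\tau-1}\quad(y\ge1).$$
Let $k=\lfloor c_3K\rfloor$, where $0<c_3\le1/2$ is so small that $\binom Kk\le e^{\tau K/8}$. Thus $k\asymp t$. Put $Y=k^{7/(6r)}$, and let $\cL$ be the corresponding set of primes. We first bound three exceptional subsets of $\cN(x)$.

1) {\it The integer $n$ has two prime factors, equal or not, in one interval $I_h\subset\bigcup J_i$.} Since $\sum_{p\in I_h}1/p\ll1/h$, the number of such $n$ is
$$\ll|\cN(x)|\sum_{h\ge w/\delta}h^{-2}\ll|\cN(x)|/\sqrt{\log x}.$$

2) {\it Fewer than $k$ of the $J_i$ contain a prime factor of $n$.} Then $n$ has no prime factor in some $K-k$ of them. By (\ref{shiu}), the number of such $n$ is
$$\ll\binom Kk e^{-(K-k)\tau/2}|\cN(x)|\le e^{-\tau K/8}|\cN(x)|.$$

3) {\it More than half of the primes in $\cL$ divide $\ord_P(n)$.} We count the pairs $(n,\ell)$ with $\ell\in\cL$ and $\ell|\ord_P(n)$. For such a pair, some $p|n$ satisfies $\ell|p\,\ord_P(p)$. Each $p\le(BY)^{1/c_0}$ accounts for $O(1)$ primes $\ell$, so these $p$ yield $O(|\cN(x)|\log Y)$ pairs. For larger $p$, apply (\ref{B}) with $m=1$ on intervals $(z,ez]$. For each $\ell$ this gives
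$$\ll\frac x{\ell^r}\sum_{1\le j\le\log x}\frac{(\log x-j+1)^{\tau-1}}j\ll\frac{t\,|\cN(x)|}{\ell^r}$$
pairs. As $Y^r\asymp t^{7/6}$, the third set has $O(t^{-1/6}|\cN(x)|)$ elements.

Next we divide the integers $n\in\cN$ that are not of type 1) or 2) into boxes. Take the first $k$ of the intervals $J_i$ that contain a prime factor of $n$. Let $p_j$ be the least prime factor of $n$ in the $j$th of them, and let $I^{(j)}$ be the interval $I_h$ containing $p_j$. Write $n=mp_1\cdots p_k$. Then $m$ has no prime factor in any $I^{(j)}$. The {\it box} of $n$ is
$$\{mp_1'\cdots p_k':p_j'\in I^{(j)}\cap\cP\}.$$
Every member lies in $\cN$, is not of type 1) or 2), and leads to the same $m$ and the same intervals. So the boxes form a partition.

If a box is not contained in $[1,x]$, its members up to $x$ exceed $xe^{-k\delta}$. By (\ref{shiu}) there are $O(|\cN(x)|/t)$ such members in all. If more than half of $\cL$ divides $\ord_P(m)$, every member up to $x$ is of type 3). We discard both kinds of boxes.

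On a remaining box, with the uniform measure, the variables $X_j=\ord_P(p_j')$ are independent, and
$$\ord_P(mp_1'\cdots p_k')={\rm lcm}(R,X_1,\dots,X_k),\qquad R=\ord_P(m).$$
We apply Lemma \ref{random}, using the primes of $\cL$ that do not divide $R$. Since $BYQ\le z_1^{c_0}$, hypotheses a) and b) follow from (\ref{upper}), (\ref{A}) and (\ref{B}).

For c), let $i<j$, and let $(z,z^2]$ be the interval among $J_1,\dots,J_K$ that contains $I^{(i)}$. Every possible divisor $q$ of $X_i$ is small enough for (\ref{upper}) to apply to $I^{(j)}$, so $\Pr(q|X_j)\ll\rho(q)$. By (\ref{tail}), the prime powers with $Q<q\le z^{c_0}$ contribute $O(k^{-3})$. The integer $X_i$ has $O(\log z)$ prime power divisors, so those with $q>z^{c_0}$ contribute $O(z^{-c_0/D}\log z)=O(k^{-3})$.

Hence the mean over each remaining box is $O(k^{-1/(40D)})$. Summing over the boxes finishes the proof. \qed\\

For Theorem \ref{main} we take $S=\{\ell:\ell|d_1\}$ and $b_\ell=\nu_\ell(d_0)$. Then
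\begin{equation}
\label{gcd}
(\ord_P(n),d)=d_0\iff n\in\cN{\rm ~and~}d_0|\ord_P(n).
\end{equation}
As the class is attainable, $\cP$ contains a prime $p_0\nmid d$, and so $\tau>0$. For a character $\chi({\rm mod~}d_1)$, define the completely multiplicative function $f_\chi$ by $f_\chi(\ell)=\chi(\ell)$ if $\ell\nmid d_1$, and $f_\chi(\ell)=1$ otherwise.

For Theorem \ref{benford} we take $S=\emptyset$, $d=d_0=1$ and $f(m)=m^{iy}\zeta^{\Omega(m)}$. The following result is proved in Sections \ref{low} and \ref{high}.

\begin{Prop} {\rm (GRH)}.
\label{detect}
In the situation of Theorem {\rm \ref{main}}, $\cP$ detects $f_\chi$ for every non-principal $\chi$. In the situation of Theorem {\rm \ref{benford}}, it detects $f$.
\end{Prop}

\noindent{\it Proof of Theorem} \ref{main}. For $T\subseteq\{\ell:\ell|d_0\}$, let $\cN_T$ consist of the $n\in\cN$ with $\nu_\ell(\ord_P(n))<\nu_\ell(d_0)$ for all $\ell\in T$. By Lemma \ref{count}, each ratio $|\cN_T(x)|/|\cN(x)|$ has a limit, possibly zero. By inclusion and exclusion, the number of $n\le x$ satisfying (\ref{gcd}) is $(C'+o(1))|\cN(x)|$ for some $C'\ge0$. If $n_0$ satisfies (\ref{gcd}), then so does $n_0n$ for every $n\in\cN$ prime to $n_0$. Hence $C'>0$, again by Lemma \ref{count}.

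For $n$ as in (\ref{gcd}) we have $\chi(\ord_P(n)/d_0)=f_\chi(\ord_P(n))\overline{f_\chi(d_0)}$. By orthogonality,
$$N_P^*(a,d)(x)=\frac1{\varphi(d_1)}\sum_{\chi({\rm mod~}d_1)}\overline{\chi(a/d_0)f_\chi(d_0)}\sum_{n\in\cN(x),~d_0|\ord_P(n)}f_\chi(\ord_P(n)).$$
The principal character gives the main term of (\ref{equi}). Propositions \ref{cancel} and \ref{detect} bound the other terms, with $\eta=1/(40D)$. Formula (\ref{asym}) now follows from Lemma \ref{count}. \qed\\

\noindent{\it Proof of Theorem} \ref{classical}. Every large integer equals $\ord_P(p)$ for some $p$. This is due to Zsigmondy \cite{Zsig} for $\mathbb G_m$ and to Silverman \cite{Silverman} for elliptic curves. So infinitely many $p$ have $\ord_P(p)\equiv a({\rm mod~}d)$, and every class is attainable. \qed\\

\noindent{\it Proof of Theorem} \ref{benford}. Combine Propositions \ref{cancel} and \ref{detect}. \qed

\section{The case where $G$ is a torus or an elliptic curve}
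\label{low}
We begin with two remarks that hold for every $G$.

First, for either kind of function in Proposition \ref{detect}, we can choose $B$ and $\eta_0$ so that $(Y,BY]$ contains an interval $(Y',(1+\eta_0)Y']$ with the following property. All primes in it satisfy $|f(\ell)-1|\ge\eta_0$, except, when $f=f_\chi$, those with $\chi(\ell)=1$. For $f=f_\chi$ or $y=0$, take $Y'=Y$. For $y\ne0$, choose $Y'$ with $\zeta(Y')^{iy}=-1$. Let $\Lambda$ be the set of primes in this interval with $|f(\ell)-1|\ge\eta_0$. Then $|\Lambda|\asymp Y/\log Y$.

Second, (\ref{A}) reduces to a question about the action on torsion. Call $\sigma\in\Gamma$ {\it $\ell$-simple} if $G'[\ell^2]/(\sigma-1)G'[\ell^2]$ is non-zero and is killed by $\ell$.

\begin{Lem} {\rm (GRH)}.
\label{simple}
Let $L/\Q$ be finite and Galois, and let $U$ be a conjugation-stable union of cosets of $\Gal(\Qb/L)$. Suppose that all large primes with Frobenius in $U$ lie in $\cP$. Put
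$$\gamma_\ell=\mu\{\sigma\in U:\sigma{\rm ~is~}\ell\mbox{\rm -simple}\}.$$
If $\ell$ is large and $\gamma_\ell\gg\ell^{-r}$ with $r\in\{1,2\}$, then {\rm (\ref{A})} holds.
\end{Lem}
{\it Proof}. Let $\ell P''=P'$. The set defining $\gamma_\ell$ is stable under multiplication by $\Gal(\Qb/L(G'[\ell^2]))$. By Lemma \ref{known} b), on each coset of this group the point $\sigma P''-P''$ is uniformly distributed in $G'[\ell]$. So it lies outside the proper subgroup $(\sigma-1)G'[\ell]$ on a subset of measure at least $\gamma_\ell/2$.

Suppose that the Frobenius of $p$ lies in this subset. By Lemma \ref{frob} for $G'$, the $\ell$-primary part of $G'(\F_p)$ is killed by $\ell$, and $P'\notin\ell G'(\F_p)$. Hence $\ell\|\ord_P(p)$. Now apply (\ref{cheb}) to $L(G'[\ell^2],P'')$. \qed\\

Let $\sigma_0$ be a Frobenius element at a prime $p_0\in\cP$ with $p_0\nmid d$. Given a finite Galois extension $F/\Q$ and $v\ge1$, take $M$ from Corollary \ref{open} and put $L=FK_M$. Let $U$ be the union of the conjugates of $\sigma_0^v\Gal(\Qb/L)$. Then Lemma \ref{simple} applies to $U$. For $\ell$ unramified in $L$, the cyclotomic character modulo $\ell^2$ is uniformly distributed on $U$.

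\subsection{Tori}
Let $F$ split $G$, and take $v=[F:\Q]$. Then $U$ fixes $F$, and so acts on $G'[\ell^2]$ by the cyclotomic character. A scalar $u$ is $\ell$-simple if $\ell\|u-1$. Hence $\gamma_\ell\gg1/\ell$ for all large $\ell$. Proposition \ref{detect} follows for tori, with $r=1$ and $\cL=\Lambda$.

\subsection{Elliptic curves}
Here $G'=G$. We treat $f=f_\chi$; the function of Theorem \ref{benford} is covered in Section \ref{high}. An element $\sigma$ with $\ell\|\det(\sigma-1)$ is $\ell$-simple.

{\it Curves without complex multiplication.} Take $F=\Q$ and $v=1$. By Serre's theorem \cite{Serre72}, $\Gal(\Qb/L)$ maps onto ${\rm GL}_2(\Z/\ell^2\Z)$ for large $\ell$. A proportion $(\ell-2)/(\ell-1)^2$ of ${\rm GL}_2(\F_\ell)$ has $1$ as a simple eigenvalue. Among the lifts of such a matrix, a proportion $1-1/\ell$ has $\ell\|\det(\sigma-1)$. So $\gamma_\ell\gg1/\ell$, and we take $r=1$ and $\cL=\Lambda$.

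In the remaining cases $G$ has complex multiplication by an order $\cal O$ in an imaginary quadratic field, which we take as $F$. Elements of $\Gamma$ that do not fix $F$ anticommute with the non-zero elements of $\cal O$ of trace zero. They therefore have trace zero on $T_\ell G$.

{\it Some prime of $\cP$ not dividing $d$ is inert in $F$.} Take this prime as $p_0$, and take $v=1$. On $U$ we have $\det(\sigma-1)=\det\sigma+1$, and $\det\sigma$ is the cyclotomic character. Again $\gamma_\ell\gg1/\ell$ for all large $\ell$, and we take $r=1$ and $\cL=\Lambda$.

{\it All large primes of $\cP$ split in $F$.} Take $v=2$, so that $U$ fixes $F$. For large $\ell$, the group $\Gal(\Qb/L)$ maps onto $({\cal O}/\ell^2{\cal O})^*$ \cite[\S4.5]{Serre72}. So the image of $\sigma\in U$ in this group is uniformly distributed.

If $\ell$ splits in $F$, the image is a pair $(u_1,u_2)$ of units modulo $\ell^2$. It is $\ell$-simple when $\ell\|u_1-1$ and $\ell\nmid u_2-1$, so $\gamma_\ell\gg1/\ell$. Unless $\chi$ is induced by the quadratic character of $F$, a positive proportion of $\Lambda$ splits in $F$. These primes then serve as $\cL$, with $r=1$.

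Finally, suppose that $\chi$ is induced by that character. Then $\Lambda$ consists of inert primes, and we take $\cL=\Lambda$ and $r=2$. The elements $1+\ell u$, with $u$ a unit, are $\ell$-simple. So $\gamma_\ell\gg\ell^{-2}$, which gives (\ref{A}).

To prove (\ref{B}), note that ${\cal O}/\ell{\cal O}$ is a field. Hence a large $p\in\cP$ with $\ell|\ord_P(p)$ has Frobenius in $V=\Gal(\Qb/F(G[\ell]))$, and $\mu(V)\ll\ell^{-2}$. For $m$ prime to $\ell$, the elements $h_u$ act as scalars, so they fix $F$, and they also fix $G[\ell]$. Thus Lemma \ref{average} applies to $V$, and (\ref{B}) follows from (\ref{cheb}). \qed

\section{The case where $G$ is an arbitrary abelian variety}
\label{high}
Here we prove Proposition \ref{detect} for Theorem \ref{main} ii) and for Theorem \ref{benford}. We avoid any description of the Galois image by counting pairs $(p,\ell)$ in two ways.

The Frobenius at $p$ acts semisimply on the Tate modules of $G'$ \cite{Tate}. Its minimal polynomial $m_p\in\Z[X]$ is the squarefree part of its characteristic polynomial, and all its roots have modulus $\sqrt p$. Let $F_p$ be the splitting field of $m_p(X^c)$. It has bounded degree, and only primes dividing $cp\,{\rm disc}(m_p)=p^{O(1)}$ ramify in it. Fix a prime $p_1$ for which $\deg m_{p_1}$ is maximal, and put
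$$D_0=c\,n_P\,p_1\,|G'(\F_{p_1})|\,|{\rm disc}(m_{p_1})|.$$
Let $(d,D_0)=1$, which includes the case $d=1$ of Theorem \ref{benford}. Put $L=\Q(G'[d])$, and let $U\subseteq\Gamma$ be the preimage of the Frobenius class of $p_1$ in $\Gal(L/\Q)$.

Let $p$ be a large prime with Frobenius in $U$. The characteristic polynomials at $p$ and $p_1$ agree modulo $d$. So $|G'(\F_p)|$ is prime to $d$, and $p\in\cP$. Thus Lemma \ref{simple} applies to $U$. Moreover, modulo any prime dividing $d$, the polynomial $m_p$ has $\deg m_{p_1}\ge\deg m_p$ distinct roots, and so is separable. Hence the primes dividing $d$ do not ramify in $F_p$, and
\begin{equation}
\label{disjoint}
F_p\cap\Q(\zeta_d)=\Q,
\end{equation}
where $\zeta_d$ is a primitive $d$th root of unity.

Say that $\sigma$ is {\it split at $\ell$} if there are a $\sigma$-stable decomposition $G'[\ell^2]=V_1\oplus V_2$ with $V_1\ne0$, and a $c$th power $\lambda\in(\Z/\ell^2\Z)^*$, such that $\sigma-\lambda$ vanishes on $V_1$ and is invertible on $V_2$. Let $\gamma_\ell^*$ be the measure of the set of such $\sigma$ in $U$.

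If $\sigma$ is split at $\ell$ and $\ell\|u^c\lambda-1$, then $h_u\sigma$ is $\ell$-simple. For $\ell\nmid cd$, at least a proportion $1/\ell$ of the $u\in(\Z/\ell^2\Z)^*$ satisfy this condition, and $h_uU=U$. Averaging over $u$ gives
\begin{equation}
\label{gamma}
\gamma_\ell\ge\gamma_\ell^*/\ell.
\end{equation}

Now put $z=Y^{2/c_0}$ and $I=(z,ez]$. We count the pairs $(p,\ell)$ with $p\in I$ and $\ell\in\Lambda$ such that the Frobenius of $p$ lies in $U$ and is split at $\ell$. By (\ref{cheb}) for the fields $L(G'[\ell^2])$, their number is
\begin{equation}
\label{first}
\pi(I)\sum_{\ell\in\Lambda}\gamma_\ell^*+O(Yz^{2/3}).
\end{equation}

On the other hand, fix one of the $\gg\pi(I)$ primes $p\in I$ with Frobenius in $U$. Apply (\ref{cheb}) to $F_p(\zeta_d)$, for which the error term is $O(\sqrt Y\log Y)$. In view of (\ref{disjoint}), the number of $\ell\in\Lambda$ that split completely in $F_p$ is $\gg Y/\log Y$, uniformly in $p$. Only $O(1)$ of these divide $p\,{\rm disc}(m_p)$. For each of the others, $m_p$ splits over $\Z_\ell$, and its roots are $c$th powers of units and are distinct modulo $\ell$. Then $T_\ell G'$ is the direct sum of its eigenspaces, so the Frobenius of $p$ is split at $\ell$. The number of pairs is therefore $\gg\pi(I)Y/\log Y$.

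Comparison with (\ref{first}) gives $\sum_{\ell\in\Lambda}\gamma_\ell^*\gg|\Lambda|$. Since $\gamma_\ell^*\le1$, we have $\gamma_\ell^*\gg1$ on a subset $\cL\subseteq\Lambda$ with $|\cL|\gg Y/\log Y$. By (\ref{gamma}) and Lemma \ref{simple}, these primes satisfy (\ref{A}) with $r=1$. This completes the proof of Proposition \ref{detect}. \qed

\begin{thebibliography}{99}
\bibitem{Bertrand} D. Bertrand, Galois representations and transcendental numbers, in {\it New Advances in Transcendence Theory}, Cambridge Univ. Press, 1988, 37--55.
\bibitem{CM} K. Chinen and L. Murata, On a distribution property of the residual order of $a({\rm mod~}p)$, I and II, {\it J. Number Theory} {\bf 105} (2004), 60--81 and 82--100.
\bibitem{EPS} P. Erd\H{o}s, C. Pomerance and E. Schmutz, Carmichael's lambda function, {\it Acta Arith.} {\bf 58} (1991), 363--385.
\bibitem{GM} R. Gupta and M. R. Murty, Primitive points on elliptic curves, {\it Compositio Math.} {\bf 58} (1986), 13--44.
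\bibitem{Hooley} C. Hooley, On Artin's conjecture, {\it J. Reine Angew. Math.} {\bf 225} (1967), 209--220.
\bibitem{JR} R. Jones and J. Rouse, Galois theory of iterated endomorphisms, {\it Proc. London Math. Soc.} {\bf 100} (2010), 763--794.
\bibitem{LT} S. Lang and H. Trotter, Primitive points on elliptic curves, {\it Bull. Amer. Math. Soc.} {\bf 83} (1977), 289--292.
\bibitem{Moree} P. Moree, On the distribution of the order and index of $g({\rm mod~}p)$ over residue classes II, arXiv:math/0404339.
\bibitem{ERH} OpenAI, The extended Riemann hypothesis for Dedekind zeta functions, preprint, 11 December 2026, github.com/openai/math.
\bibitem{ERH2} An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions, arXiv:2612.21460.
\bibitem{Perucca} A. Perucca, Prescribing valuations of the order of a point in the reductions of abelian varieties and tori, {\it J. Number Theory} {\bf 129} (2009), 469--476.
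\bibitem{Pink} R. Pink, On the order of the reduction of a point on an abelian variety, {\it Math. Ann.} {\bf 330} (2004), 275--291.
\bibitem{Pollack} P. Pollack, Two problems on the distribution of Carmichael's lambda function, arXiv:2303.14043.
\bibitem{Ribet} K. Ribet, Kummer theory on extensions of abelian varieties by tori, {\it Duke Math. J.} {\bf 46} (1979), 745--761.
\bibitem{Serre72} J.-P. Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, {\it Invent. Math.} {\bf 15} (1972), 259--331.
\bibitem{Serre81} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, {\it Publ. Math. IH\'ES} {\bf 54} (1981), 123--201.
\bibitem{Serre13} J.-P. Serre, Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques, {\it Comment. Math. Helv.} {\bf 88} (2013), 541--554.
\bibitem{Sgobba} P. Sgobba, On the distribution of the order and index for the reductions of algebraic numbers, arXiv:2006.05417.
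\bibitem{Shiu} P. Shiu, A Brun--Titchmarsh theorem for multiplicative functions, {\it J. Reine Angew. Math.} {\bf 313} (1980), 161--170.
\bibitem{Silverman} J. H. Silverman, Wieferich's criterion and the $abc$-conjecture, {\it J. Number Theory} {\bf 30} (1988), 226--237.
\bibitem{Tate} J. Tate, Endomorphisms of abelian varieties over finite fields, {\it Invent. Math.} {\bf 2} (1966), 134--144.
\bibitem{Wint} J.-P. Wintenberger, D\'emonstration d'une conjecture de Lang dans des cas particuliers, {\it J. Reine Angew. Math.} {\bf 553} (2002), 1--16.
\bibitem{Wirsing} E. Wirsing, Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen, {\it Math. Ann.} {\bf 143} (1961), 75--102.
\bibitem{Ziegler} V. Ziegler, On the distribution of the order of number field elements modulo prime ideals, {\it Unif. Distrib. Theory} {\bf 1} (2006), 65--85.
\bibitem{Zsig} K. Zsigmondy, Zur Theorie der Potenzreste, {\it Monatsh. Math. Phys.} {\bf 3} (1892), 265--284.
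\end{thebibliography}
\end{document}
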